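\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\p{\partial}\def\bp{\bar\partial}\def\na{\nabla}\def\ve{\varepsilon}\def\dl{\delta}
\def\ls{\lesssim}\def\la{\lessapprox}\def\R{\mathbb R}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cM{\mathcal M}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cZ{\mathcal Z}\def\B{\mathsf B}
\def\bff{\mathbf f}\def\bfd{\mathbf d}\def\bfe{\mathbf e}\def\bfh{\mathbf h}
\def\oU{\mathring U}
\def\dive{\operatorname{div}}\def\curl{\operatorname{curl}}\def\Re{\operatorname{Re}}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Long time existence of smooth solutions to the 2D compressible Euler equations beyond the time scale of the vorticity}
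\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Yin proved that a small perturbation of a Chaplygin gas at rest in the plane stays smooth for a time of order $1/\dl$ if its vorticity has size $\dl$. For data with a fixed compact support, we raise this time to $\dl^{-3+\alpha}$ for every $\alpha>0$. The size of the data need not be related to $\dl$. For an arbitrary pressure law, the same proof gives the lifespan $\kappa\ve^{-2}$ for all such data of size $\ve$, with no condition on the vorticity. This order is sharp for polytropic gases. The main ingredients are estimates of material derivatives, a corrected energy which loses no derivatives although the velocity is only log-Lipschitz, and a local energy estimate whose weight moves with the vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the isentropic Euler system in the plane,
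\begin{equation}\label{euler}
\p_t\rho+\dive(\rho u)=0,\qquad \p_t(\rho u)+\dive(\rho u\otimes u)+\na P=0,
\end{equation}
for the density $\rho>0$ and the velocity $u$. The pressure $P(\rho)$ is smooth, $P'>0$, and $c=\sqrt{P'}$ is the sound speed. The standard examples are the polytropic gases, $P=A\rho^\gamma$, and the Chaplygin gases, $P=P_0-B/\rho$. We normalize the rest state by $\rho=c=1$ and prescribe
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(1+\rho^0,u^0),\qquad (\rho^0,u^0)\in C_0^\infty(\{|x|<1\}).
\end{equation}

Irrotational data of size $\ve$ have lifespan at least $\kappa\ve^{-2}$. For polytropic gases this order cannot be improved \cite{A93,Ram}. For Chaplygin gases both null conditions hold, and small irrotational solutions are global by Alinhac's theorem \cite{A01}. Small axisymmetric Chaplygin flows with vorticity are also global \cite{HY19}.

Suppose now that there is no symmetry and that $\curl u^0$ has size $\dl\ls\ve$. Sideris \cite{Sid} obtained the lifespan $\kappa\min\{\ve^{-2},\dl^{-1}\}$. For Chaplygin gases, Hou and Yin \cite{HY21} obtained $\kappa/\dl$, however small $\dl$ is compared with $\ve$. When $\dl\sim\ve$, the theory of the incompressible limit gains iterated logarithms over $1/\dl$; see \cite{DH,Has}. We know of no result which improves the power of $\dl$. We prove the following.

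\begin{theorem}\label{thm1}
Let $P=P_0-1/\rho$ and $0<\alpha<1$. There are an integer $n_0$ and numbers $\ve_0,\dl_0>0$, depending only on $\alpha$, with the following property. If
\[
\|(\rho^0,u^0)\|_{H^{n_0}}\le\ve_0,\qquad \|\curl u^0\|_{H^{n_0-1}}\le\dl,\qquad 0<\dl\le\dl_0,
\]
then \eqref{euler}--\eqref{data} has a smooth solution on $[0,\dl^{-3+\alpha}]\times\R^2$.
\end{theorem}

\begin{theorem}\label{thm2}
For every pressure law there are $n_0$ and $\ve_0,\kappa>0$ such that, if $\|(\rho^0,u^0)\|_{H^{n_0}}\le\ve\le\ve_0$, then \eqref{euler}--\eqref{data} has a smooth solution on $[0,\kappa\ve^{-2}]\times\R^2$.
\end{theorem}

\begin{remark}
By \cite{A93,Ram}, Theorem \ref{thm2} is sharp for polytropic gases. Thus the shortest lifespan of data of size $\ve$ has the same order with and without vorticity. In particular, the bound $\ve^{-1-a}$ for vorticity of size $\ve^{1+a}$, $0\le a<1$, is not optimal, contrary to a comment in the introduction of \cite{HY21}. For Chaplygin gases, Theorem \ref{thm1} gives the longer time $\ve^{-3+\alpha}$ for all data of size $\ve$.
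\end{remark}

\begin{remark}
By scaling, the unit disc in \eqref{data} may be replaced by any disc, with constants depending on its radius. In \cite{HY21} smallness is measured in weighted norms with fewer derivatives, and the constants do not depend on the support. We have not pursued these refinements.
\end{remark}

\begin{remark}
Global existence for small Chaplygin flows with vorticity, a form of Majda's conjecture \cite{Maj}, is not proved here; see \cite{GY} for its status. Heuristically, the exponent $3$ is the limit of our method. A sound wave crossing the vortex can change its highest order energy by the fraction $\dl^2$, and vorticity of size $\dl$ can turn a sound ray around in time $1/\dl$. We do not know whether repeated amplification of this kind occurs.
\end{remark}

The obstacle at $t\sim1/\dl$ is that the gradient of $\omega=\curl u$ may then grow double exponentially. Only $\|\omega\|_{L^1\cap L^\infty}$ stays small, and this does not bound $\na u$. We proceed as follows.

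$\bullet$ Up to a time slightly below $1/\dl$, and afterwards near the light cone, we compare the solution with an irrotational one. This step uses the ghost weight of \cite{A01}, the good unknown of \cite{HY21}, and a weighted identity as in \cite{Sid,HY21}.

$\bullet$ Inside the cone we commute only with $D=\p_t+u\cdot\na$. Each $D$ gains almost a factor $\dl$. Regularity along particle paths for rough incompressible flows goes back to \cite{Ch,Gam}, and the wave--transport structure of \eqref{euler} is used in \cite{LS}.

$\bullet$ The energy identity for $k$ material derivatives contains the unbounded strain of the vortex. We cancel it by correcting the energy, one frequency of the vortex at a time. The first term of the correction is a Doppler factor. This construction is in the spirit of modified energies \cite{HITW} and of Tao's renormalization of wave maps \cite{Tao}.

$\bullet$ The remaining errors have size $\dl^2$ and are concentrated near the vortex. A Morawetz estimate with moving centers, related to \cite{KSS,CKSTT}, reduces their time average to almost $\dl^3$.

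Section 2 contains the notation and the bootstrap assumptions. Section 3 treats the region near the light cone. Section 4 gives $L^p$ and pointwise bounds inside the cone, and Section 5 gives the highest order energy estimate. The theorems are proved in Section 6.

\section{Some preliminaries}

\subsection{The vector fields and bootstrap assumptions}

Put $\sigma=\int_1^\rho c(y)y^{-1}dy$, $U=(\sigma,u)$ and $\cA U=(\dive u,\na\sigma)$. Regarding $c$ as a function of $\sigma$, we have
\begin{equation}\label{sys}
DU+c\cA U=0,\qquad \p_t\omega+\dive(u\omega)=0,\qquad D(\omega/\rho)=0.
\end{equation}
For Chaplygin gases $c=1/\rho=1-\sigma$. Let $r=|x|$, $\hat x=x/r$, $\Omega=x_1\p_2-x_2\p_1$ and $\cS=t\p_t+r\p_r$. For $Y=(Y_0,Y')$ with values in $\R\times\R^2$, set
\[
g(Y)=Y'-\hat xY_0,\qquad \tilde\Omega Y=(\Omega Y_0,\Omega Y'-Y'^\perp),\qquad |Y|_n=\sum_{|I|\le n}|Z^IY|,
\]
where $Z\in\{\p_t,\p_1,\p_2,\cS,\tilde\Omega\}$.

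For Theorem \ref{thm1} let $T=\dl^{-3+\alpha}$, and let $\ve$ be the $H^{n_0}$ norm of the data. For Theorem \ref{thm2} let $\alpha=1/2$, $\dl=\ve$ and $T=\kappa\ve^{-2}$. The number $\eta\in(0,1/100)$ is a small multiple of $\alpha$, fixed in Section 6. Define
\begin{gather*}
L=\dl^{-1+\eta},\qquad \nu=\dl^{1-2\eta},\qquad \mu=\dl^{1-3\eta},\\
n_*=\lceil2/\eta\rceil,\qquad k=n_*^2+1,\qquad M=k+10,\qquad N=\mu^{k+1}.
\end{gather*}
Then $(\nu/\mu)^{n_*}\le\mu^2$ and $\nu^k\le\mu^{k+10}$.

Constants in $\ls$ may depend on $\eta$, on $P$ and on Lebesgue exponents, and $\ve_0,\dl_0$ are small in terms of these constants. We write $X\la Y$, or $X=O(Y)$, if $|X|\ls\dl^{-C_0\eta}Y$ with an \emph{absolute} constant $C_0$. The symbols $p+$ and $\infty-$ denote finite exponents so close to $p$ and $\infty$ that the resulting loss is at most $\dl^{-\eta}$.

Let $\chi$ be a smooth function of $(t-r)/L$ with values in $[0,1]$, equal to $0$ for $t-r\le L$ and to $1$ for $t-r\ge2L$. For $t\ge4L$ put
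\[
\tilde U=\chi U,\qquad U_j=(\sigma_j,u_j)=(\p_t+\tilde u\cdot\na)^j\tilde U,\qquad \cZ_t=\{L\le t-r\le2L\}.
\]
We consider a smooth solution on $[0,T_1]$, $T_1\le T$, and assume that for $4L\le t\le T_1$,
\begin{equation}\label{boot}
\|\tilde U\|_\infty+\|\na\tilde U\|_4\le\dl^{3/4},\qquad \|\dive\tilde u\|_\infty\le\dl,\qquad \|U_k\|_2\le N.
\end{equation}

\subsection{The Helmholtz decomposition and commutators}

Identify $\R^2$ with $\mathbb C$. In this subsection and in Sections 4 and 5, $\p=\frac12(\p_1-i\p_2)$ and $\bp=\frac12(\p_1+i\p_2)$. Thus $\na f=2\bp f$ for real $f$, and $2\p a=\dive a+i\curl a$ for a vector field $a$.

The Beurling transform $\B=\bp\p^{-1}$ is unitary on $L^2$ and bounded on $L^p$ for $1<p<\infty$. It satisfies $\overline{\B f}=\B^{-1}\bar f$ and $\int h\,\B f=\int f\,\B h$. The gradient part of $a$ is $\frac12(a+\B\bar a)$, and its solenoidal part is $\PP a=\frac12(a-\B\bar a)$. The letter $\cR$ stands for any matrix whose entries are fixed finite linear combinations of powers of $\B$. An example is $\na^2\Delta^{-1}$.

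From $\B\p=\bp$ and $D=\p_t+u\p+\bar u\bp$ we get
\begin{equation}\label{comm}
\begin{split}
[D,\B]h&=-(\bp u)h-(\bp\bar u)\B h+\B\big((\p u)h+(\p\bar u)\B h\big),\\
[\B,a]\p h&=(\bp a)h-\B\big((\p a)h\big).
\end{split}
\end{equation}
The formulas for $\B^{-1}$ follow by conjugation. If $W$ is an $A_2$ weight, then
\begin{equation}\label{crw}
\|\B^j\|_{L^2(W)\to L^2(W)}\le C\w j^{C},\qquad \|[\B,b]\|_{L^2(W)\to L^2(W)}\le C\|b\|_{BMO},
\end{equation}
with $C$ depending only on the $A_2$ constant. The first bound holds because the kernel of $\B^j$ has Calder\'on--Zygmund constant at most $C\w j^2$; see \cite{St}. The second is the weighted Coifman--Rochberg--Weiss theorem \cite{CRW,ABKP}.

\subsection{Pointwise estimates of the irrotational flow}

For Theorem \ref{thm2} put $\oU=0$. Now let the gas be a Chaplygin gas. Since $\curl u^0$ has mean zero, Bogovski\u\i's operator gives $v^0\in C_0^\infty(\{r<2\})$ with $\curl v^0=\curl u^0$ and $\|v^0\|_{H^{n_0}}\ls\min\{\ve,\dl\}$. Then $u^0-v^0=\na\phi^0$ with $\phi^0\in C_0^\infty(\{r<2\})$.

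Let $\oU$ be the solution with data $(\sigma|_{t=0},\na\phi^0)$. Its potential $\phi$ satisfies $\mathring u=\na\phi$, $\mathring\sigma=-\p_t\phi+\frac12(\mathring\sigma^2-|\mathring u|^2)$ and
\begin{equation}\label{pot}
\Box\phi=2\sum_iQ_{0i}(\phi,\p_i\phi)+\sum_{i,j}\p_j\phi\,Q_{ji}(\phi,\p_i\phi),
\end{equation}
where $Q_{ab}(f,h)=\p_af\p_bh-\p_bf\p_ah$ and $\p_0=\p_t$.

Let $\Gamma$ denote the translations, $\Omega$, $\cS$ and the Lorentz boosts. We use Alinhac's theorem \cite{A01} (see also \cite{HY20}) in the following form. Given $n$, if $n_0$ is large and $\ve$ is small, then $\phi$ is global and smooth, and
\[
\sum_{|I|\le n}\|\na_{t,x}\Gamma^I\phi(t)\|_2\le C\ve\w t^{C\ve}.
\]

\begin{lemma}\label{back}
If $n_0$ is large and $\ve$ is small, then for $|I|\le M+1$,
\begin{align*}
|Z^I\oU|&\ls\ve\w t^{-1/2}\w{t-r}^{-3/2+\eta},\\
|g(Z^I\oU)|&\ls\ve\w t^{-3/2}\w{t-r}^{-1/2+\eta}+\ve\w t^{-1}\w{t-r}^{-2}.
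\end{align*}
\end{lemma}

\begin{proof}
Take $n=M+20$ and $C\ve\le\eta/4$. Recall that $\phi$ is supported in $r\le t+2$ and that
\begin{equation}\label{vf}
\w{t-r}|\na_{t,x}f|+\w t|(\na+\hat x\p_t)f|\ls|\Gamma^{\le1}f|.
\end{equation}
The Klainerman--Sobolev inequality, integration from $r=t+2$, and \eqref{vf} give
\[
|\na_{t,x}^j\Gamma^I\phi|\ls\ve\w t^{-1/2+\eta/4}\w{t-r}^{1/2-j},\qquad j\le2,\quad |I|\le M+10.
\]
The null forms satisfy $\w t|Q_{ab}(f,h)|\ls|\Gamma f||\na_{t,x}h|+|\na_{t,x}f||\Gamma h|$, and $\Gamma$ preserves their structure. Hence \eqref{pot} gives $|\Box\Gamma^I\phi|\ls\ve^2\w t^{-2+\eta/2}\w{t-r}^{-1}$ for $|I|\le M+5$.

By the estimate of Hoshiga and Kubo (\cite{HK}, restated in \cite[Lemma 4.2]{HY21}), a source supported in $r\le t+2$ and bounded by $\w t^{-2+\eta/2}\w{t-r}^{-1}$ produces a wave bounded by $C\w t^{-1/2}\w{t-r}^{-1/2+\eta}$. Free waves with smooth compactly supported data obey the same bound. So $|\Gamma^I\phi|\ls\ve\w t^{-1/2}\w{t-r}^{-1/2+\eta}$. Now apply \eqref{vf} and the formulas for $\mathring u$ and $\mathring\sigma$.
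\end{proof}

\section{Estimates near the light cone}

Let $\Sigma_t=\R^2$ for $t\le8L$, and let
\[
\Sigma_t=\{r\ge r_0(t)\},\qquad r_0(t)=t-4L+\dl^{3/4}t^{1/2},\qquad\text{for }t>8L.
\]
Since $\dl^{3/4}T^{1/2}\le L$, we have $\{t-r\le3L\}\subset\Sigma_t\subset\{t-r\le4L\}$ for $8L<t\le T$. Put $V=U-\oU$ and $E(t)=\||V|_M\|_{L^2(\Sigma_t)}$. The equations give $E(0)\ls\dl$. We use the inequality
\begin{equation}\label{sob}
|f(x)|\ls r^{-1/2}\sum_{i,j\le1}\|\p_r^i\Omega^jf\|_{L^2(|y|\ge r)},\qquad r\ge1.
\end{equation}
Together with the usual Sobolev embedding, it gives $|V|_{M-2}\ls\w r^{-1/2}E$ on $\Sigma_t$. By Lemma \ref{back}, as long as $E\le\dl^{1-\eta/2}$,
\begin{equation}\label{tail}
\||U|_M\|_{L^2(\Sigma_t\cap\{t-r\ge L\})}\ls\nu,\qquad |U|_{M-2}\ls\nu\w r^{-1/2}\quad\text{on }\Sigma_t\cap\{t-r\ge L\}.
\end{equation}

\subsection{Energy estimates with the good unknown}

\begin{lemma}\label{ext}
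We have $E(t)\le\dl^{1-\eta/2}$ on $[0,T_1]$. Under \eqref{boot}, also $\|\tilde U(t)\|_2\ls\nu$ for $4L\le t\le T_1$.
\end{lemma}

\begin{proof}
We prove the first bound by continuity, so we may assume it and improve it. By \eqref{tail}, $|U|\ll r_0'-1$ on $\p\Sigma_t$. The boundary therefore moves faster than sound, and all boundary terms below have the favorable sign.

In the setting of Theorem \ref{thm2}, use the standard energy estimate for $c^{-1}D+\cA$. For an equivalent energy, still denoted by $E$, it gives $E'\ls E^2$ for $t\le8L$ and $E'\ls t^{-1/2}E^2$ for $t>8L$. Hence $E\ls\ve$ up to time $\kappa\ve^{-2}$ if $\kappa$ is small. The second bound follows from the conservation of the physical energy.

For Chaplygin gases put $Q(X,Y)=X_0\cA Y-X'\cdot\na Y$. Then $(\p_t+\cA)V=Q(U,V)+Q(V,\oU)$. Commuting with $Z^I$ gives $\rho DZ^IV+\cA Z^IV=\rho F^I$. Here $F^I$ is a linear combination of terms $Q(Z^JU,Z^KV)$ with $|K|<|I|$ and terms $Q(Z^JV,Z^K\oU)$, where $|J|+|K|\le|I|$.

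Let $\cA(\hat x)$ be the symbol of $\cA$. The radial part of $Q(X,Y)$ is $X_0(\cA(\hat x)-1)\p_rY-(\hat x\cdot g(X))\p_rY$, and $|(\cA(\hat x)-1)Y|\ls|g(Y)|$. So for $r\ge\w t/2$,
\begin{equation}\label{null}
|Q(X,Y)|\ls|X||g(\na Y)|+|g(X)||\na Y|+\w t^{-1}|X||Y|_1.
\end{equation}
If $\rho DY+\cA Y=\rho F$ and $h=h(t-r)$, then, apart from the boundary term,
\begin{equation}\label{ghost}
\frac d{dt}\int h\rho|Y|^2=\int h'\Big(|g(Y)|^2-\rho\,\hat x\cdot g(U)|Y|^2\Big)+2\int h\rho\,Y\cdot F.
\end{equation}
Take $Y=Z^IV$ and $h(y)=\exp(-\int_{-\infty}^y\w z^{-1-\eta}dz)$. The first term on the right controls
\[
\cG=\sum_{|I|\le M}\int_{\Sigma_t}\w{t-r}^{-1-\eta}|g(Z^IV)|^2dx .
\]

Consider the error terms which contain $\oU$. For $r\le\w t/2$ we have $|\oU|_{M+1}\ls\ve\w t^{-1}$, and elsewhere we use \eqref{null} and Lemma \ref{back}. These terms are bounded by $C\ve(\cG+\w t^{-1}E^2)$.

The other error terms are cubic in $V$. For $t\le8L$ they are bounded by $CE^3\ls\dl^{\eta/2}\w t^{-1}E^2$. For $t>8L$ we have $|t-r|\le4L$ on the support of $V$ in $\Sigma_t$. Apply \eqref{null}, and then \eqref{sob} to the factor with the fewest derivatives. This is allowed also for a factor $g(Z^JV)$, since $g$ commutes with $\p_r$ and with rotations. We obtain the bound
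\[
Ct^{-1/2}E^2L^{(1+\eta)/2}\cG^{1/2}+Ct^{-1}E^3\ls\dl^{\eta/2}(\cG+t^{-1}E^2).
\]
By Gronwall's inequality,
\[
E(t)^2+\int_0^t\cG\ls\dl^2\w t^{C(\ve+\dl^{\eta/2})}\le\dl^{2-\eta/2},
\]
which improves the assumed bound.

Finally, \eqref{ghost} with $Y=U$ and $h=\chi^2$ gives
\[
\frac d{dt}\int\rho|\tilde U|^2\ls L^{-1}\int_{\cZ_t}\big(|g(V)|^2+|g(\oU)|^2+|U|^4\big).
\]
The time integrals of the three terms are at most constant multiples of $L^\eta\dl^{2-\eta/2}$, $L^{-2+2\eta}$ and $L^{-1}\nu^4\log T$. Each is at most $\nu^2$. At $t=4L$ we use \eqref{tail}.
\end{proof}

For $t\le8L$ and $r\le2$ we now have $|u|\ls\ve\w t^{-3/2}+\dl^{1-\eta/2}$. Hence $\omega$ is supported in $r\le2$ for $t\le8L$. By \eqref{boot}, it is afterwards supported in $r\le2+\dl^{3/4}t\le t/4$. In particular $\chi=1$ near its support for $t\ge4L$, and \eqref{sys} gives
\begin{equation}\label{vort}
\|\omega(t)\|_{L^1\cap L^\infty}\ls\dl .
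\end{equation}

\subsection{Improved estimates of the derivatives}

\begin{lemma}\label{gain}
Under \eqref{boot}, for $4L\le t\le T_1$ and $|\beta|\le k+3$,
\[
\|\na_{t,x}^\beta U\|_{L^2(\cZ_t)}+\|\na_{t,x}^\beta U\|_{L^\infty(\cZ_t)}\ls\nu^{|\beta|+1}.
\]
For $4L\le t\le\min\{8L,T_1\}$, without assuming \eqref{boot},
\[
\|\tilde U\|_\infty+\|\na\tilde U\|_4\ls\nu,\qquad\|\dive\tilde u\|_\infty\ls\nu^2,\qquad\|U_k\|_2\ls\nu^{k+1}.
\]
\end{lemma}

\begin{proof}
Where $(\p_t+\cA)Y=F$ and $\curl Y'=0$, we have
\begin{align*}
t\p_tY_0-x\cdot\p_tY'&=\cS Y_0-x\cdot F',\\
t\p_tY'_i-x_i\p_tY_0&=\cS Y'_i-\textstyle\sum_j(x_j\p_i-x_i\p_j)Y'_j-x_iF_0.
\end{align*}
Consequently
\begin{equation}\label{ks}
L|\p_tY|\ls|Y|_1+t|F|\qquad\text{if }t-r\ge L.
\end{equation}
For $r\le2$ this holds for every $Y$, because $t\p_t=\cS-x\cdot\na$. In $\cZ_t$ we have $r\ge t/2$, so $\cS$ and $\Omega$ give the same bound for $L|\na Y|$. We apply this to derivatives of $(\p_t+\cA)U=(1-c)\cA U-u\cdot\na U$.

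In $\cZ_t$ let $H_j=\sum|\na_{t,x}^\beta Z^IU|$, summed over $|\beta|=j$ and $|I|\le M-2-j$. Suppose that $H_i\ls L^{-i}H_0$ for $i<j$. Then
\[
LH_j\ls H_{j-1}+tH_0(H_j+L^{-j}H_0).
\]
By \eqref{tail}, $tH_0\ls\nu T^{1/2}\ll L$. Hence $H_j\ls L^{-j}H_0$, and the first assertion follows from \eqref{tail}.

For $t\le8L$ and $t-r\ge L$ let $H_j'=\sum_{|I|\le M-2-j}|\p_t^jZ^IU|$. We now count the spatial derivative in $F$ as a field $Z$. If $H_i'\ls\nu^iH_0'$ for $i<j$, then \eqref{ks} gives $LH_j'\ls\nu^{j-1}H_0'(1+L\nu)$. So $H_j'\ls\nu^jH_0'$ for all $j\le k$.

The function $U_k$ is a sum of products of $l+1$ derivatives of $\tilde U$, $0\le l\le k$, which carry $k-l$ time derivatives in total. Thus $\|U_k\|_2\ls\nu^{k+1}$. The other bounds follow from \eqref{tail} and $c\dive u=-D\sigma$.
\end{proof}

\section{Estimates of the material derivatives}

In Sections 4 and 5 we assume \eqref{boot} and take $8L\le t\le T_1$. We drop the tildes, so that $U$, $u$, $\sigma$, $c$ and $D$ refer to the truncated field. The letter $\omega$ keeps its meaning. The pressure law is arbitrary.

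A \emph{monomial of weight $n$} is a product of a smooth function of $\sigma$ and of $l\ge2$ components of $\na U_{j_1},\dots,\na U_{j_l}$, where $\sum(j_i+1)=n$. We call the $j_i$ its indices, and we write $\Pi_n$ for any finite sum of such monomials. Thus $\Pi_1=0$, and the indices in $\Pi_n$ are at most $n-2$. A \emph{tree} is formed in the same way, except that operators $\cR$ may be applied to subproducts. We write $\zeta_n$ for any function supported in $\cZ_t$ with $\|\zeta_n\|_{L^2\cap L^\infty}\ls\nu^{n+1}$.

We have
\begin{equation}\label{Dgrad}
D\p_iU_j=\p_iU_{j+1}-\p_iu\cdot\na U_j .
\end{equation}
Off $\cZ_t$, the truncated field solves \eqref{sys} and $\curl u_1=-\curl(c\na\sigma)=0$. In $\cZ_t$, Lemma \ref{gain} bounds each term separately. Induction therefore gives, for $0\le j\le k$,
\begin{equation}\label{eqj}
U_{j+1}+c\cA U_j=\Pi_{j+1}+\zeta_{j+1},\qquad \curl u_j=\Pi_{j+1}+\zeta_{j+1}+1_{j=0}\,\omega,
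\end{equation}
and hence
\begin{equation}\label{ell}
\na U_j=\cR\big(U_{j+1}/c+\Pi_{j+1}+\zeta_{j+1}\big)+1_{j=0}\,\cR\omega .
\end{equation}

\subsection{The $L^p$ estimates}

\begin{lemma}\label{Lp}
For $2\le p<\infty$,
\begin{align}
&\|U_j\|_2\ls\mu^{j+1}&&(j\le k),\label{a}\\
&\|\na U_j\|_p\ls\nu^{j+1}+\mu^{j+3-2/p},\quad\|U_j\|_p\ls\mu^{j+1}&&(j\le k-2),\label{b}\\
&\|\na U_{k-1}\|_2\ls N,\quad\|U_{k-1}\|_p\ls\mu^{-2/p}N,\quad\|U\|_\infty\ls\mu.\label{c}
\end{align}
\end{lemma}

\begin{proof}
On $[t-1/\mu,t]$ the Jacobian of the flow of $u$ is comparable to $1$, by \eqref{boot}. In Lagrangian coordinates $U_j$ is the $j$-th time derivative of $U$. The Landau--Kolmogorov inequality for $L^2$-valued functions on this interval gives
\[
\|U_j(t)\|_2\ls\mu^j\sup\|U\|_2+\mu^{j-k}\sup\|U_k\|_2 .
\]
With Lemma \ref{ext}, this proves \eqref{a}.

We prove the first bound of \eqref{b} by induction on $j$. If it holds for all indices of a monomial of weight $n$, then H\"older's inequality with equal exponents bounds the monomial in $L^p$ by $C(\nu^n+\mu^{n+2-1/p})$. Let $X=\|\na U_j\|_4$. The only monomials in $\Pi_{j+2}$ not covered by the induction hypothesis have the form $\na U\na U_j$. So \eqref{ell} gives
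\begin{equation}\label{next}
\|\na U_{j+1}\|_2\ls\nu^{j+2}+\mu^{j+3}+\|\na U\|_4X.
\end{equation}
Apply $\|f\|_p\ls\mu^{1-2/p}\|f\|_2+\mu^{-2/p}\|\na f\|_2$ to $U_{j+1}$, and use \eqref{ell} and \eqref{vort}. We get
\[
\|\na U_j\|_p\ls\nu^{j+1}+\mu^{j+3-2/p}+\mu^{-2/p}\|\na U\|_4X .
\]
For $p=4$ the last term is absorbed, by \eqref{boot}. In particular, the case $j=0$ gives $\|\na U\|_4\ls\nu$. Inserting the bounds for $X$ and $\|\na U\|_4$ completes the induction for every $p$.

The first bound of \eqref{c} is \eqref{next} with $j=k-2$. The remaining bounds follow from the Gagliardo--Nirenberg inequalities.
\end{proof}

By \eqref{b}, a tree of weight $n$ with indices at most $k-2$ has $L^p$ norm at most $C\mu^n$ for $1<p<\infty$. Trees of large weight are better.

\begin{lemma}\label{tree}
Let $\Pi$ be a tree of weight $n$ with $l$ factors and with indices at most $k-2$.

{\rm(i)} If $k-1\le n\le k+2$, then $\|\Pi\|_p\la\mu^{n+2}$ for $2\le p<\infty$. If $l\ge3$, this holds for $1<p<\infty$.

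{\rm(ii)} If $n\in\{k+1,k+2\}$, then $|\int\Pi\,U_{k-1}|\la\mu^{n+2}N$.
\end{lemma}

\begin{proof}
Put a factor with the largest index $j_1$ in $L^{\infty-}$, and the others in spaces $L^{p_i}$ with $p_i\ge2$. If $j_1+1\ge n_*$, then \eqref{b} gives $\|\na U_{j_1}\|_{\infty-}\la\mu^{j_1+3}$. Otherwise $l\ge n_*$, and each factor is bounded by $C(\nu/\mu)\mu^{j_i+1}$. In both cases we gain $\mu^2$, which proves (i).

If $l\ge3$, then (ii) follows from (i) and $\|U_{k-1}\|_{\infty-}\la N$. If $l=2$, the smaller index $i$ is positive. By \eqref{ell}, $\na U_i=\cR(h+\Pi_{i+1})$ with $\|h\|_2\ls\mu^{i+2}$. The term $\Pi_{i+1}$ gives trees with at least three factors. The term $h$ contributes at most $C\|h\|_2\|\na U_{j_1}\|_{\infty-}\|U_{k-1}\|_{2+}\la\mu^{n+2}N$.
\end{proof}

In particular $\|\Pi_k\|_p\la\mu N$ for $2\le p<\infty$. By \eqref{ell}, \eqref{comm} and \eqref{c}, every $A=\cR U_{k-1}$ satisfies
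\begin{equation}\label{A}
\|A\|_{\infty-}\la N,\qquad \na A,\ DA\ \text{ are of the form }\ \cR U_k+h,\quad\|h\|_2\la\mu N.
\end{equation}

\subsection{The weighted pointwise estimates}

Let $v=K*\omega$ be the Biot--Savart velocity. Write $v=\sum_{n\ge0}v_n$ with $v_n=K_n*\omega$ for its Littlewood--Paley decomposition, where $v_0$ contains all low frequencies. Put $s=\bp v$. Then $\p v=\frac i2\omega$, and $\|s\|_{BMO}+\|s\|_p\ls\dl$ for $1<p<\infty$. Define
\[
m=\mu^{-1}|\omega|+\mu^{-2}\sum_{|i|\le1}|\B^i\na U|^2,\qquad W=\mu+m*|x|^{-1}.
\]
By \eqref{sys}, \eqref{comm}, \eqref{Dgrad} and \eqref{b},
\begin{equation}\label{m}
\|m\|_{L^1\cap L^4}\ls1,\qquad\|\p_tm+\dive(um)\|_1\ls\mu .
\end{equation}
Thus $\mu\le W\ls1$. Since $|x|^{-1}$ is an $A_1$ weight, so is $W$, with a uniform constant. Hence \eqref{crw} applies to $W$ and to $W^{-1}$.

\begin{lemma}\label{pw}
We have
\begin{gather}
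|\cR U|\la\mu W,\qquad|\cR U_1|+|\na\sigma|+|\na(u-v)|\la\mu^2W,\label{pw1}\\
|\na v_n|\ls\mu,\qquad|v_n|+\frac{|Dv_n|}{(n+1)\mu}\ls\mu\min\{W,2^{-n}\}\la2^{-\eta n}\mu W.\label{pw2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $\na f=\cR(h_1+h_2)$. The part of $f$ with frequency below $\mu$ is bounded by $C\mu\|f\|_2$. The rest is the convolution of $h_1+h_2$ with a kernel bounded by $C|x|^{-1}\w{\mu x}^{-2}$. Therefore
\[
|f|\la|x|^{-1}*|h_1|+\|h_2\|_{2+}+\mu\|f\|_2 .
\]
For $f=\cR U$ use \eqref{ell} with $h_1=\omega$ and $\|h_2\|_{2+}\ls\mu^2$.

The other three functions in \eqref{pw1} have $L^2$ norm at most $C\mu^2$. By \eqref{eqj} for $j=0,1$, each of $\cA U_1$, $\curl u_1$, $\Delta\sigma$, $\na\dive u$ and $\na(\curl u-\omega)$ is bounded pointwise by $C(|\na U|^2+|U_2|)+|\zeta_2|$. So we may take $|h_1|\ls|\na U|^2$ and $\|h_2\|_{2+}\ls\mu^3$. This proves \eqref{pw1}.

It follows that $|u(x)-u(y)|\ls\mu|x-y|\log(e+|x-y|^{-1})$. The vorticity equation gives
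\[
Dv_n(x)=\int\big(u(x)-u(y)\big)\cdot\na K_n(x-y)\,\omega(y)\,dy.
\]
For $n\ge1$ we have $K_n(x)=2^nK_*(2^nx)$ with a Schwartz function $K_*$. Also $|\na^jK_0|\ls\w x^{-1-j}$ for $j\le1$. Now \eqref{pw2} follows from \eqref{vort} and $W\ge\mu$.
\end{proof}

\section{Energy estimates}

Write $\|f\|_W=\|W^{1/2}f\|_2$ and $\cM^2=\|U_k\|_W^2+\mu N^2$. Define
\[
\Phi_0=\sigma_k,\qquad\Phi_1=u_k-\PP u_k,\qquad\Phi_{j+2}=\B\Phi_j\quad(j\in\mathbb Z).
\]
Then $\Phi_{-j}=\bar\Phi_j$, $\bp\Phi_{j-1}=\p\Phi_{j+1}$, $\|\Phi_j\|_2\le N$ and $\|\Phi_j\|_W\ls\w j^C\cM$.

\subsection{The highest order equations}

An \emph{error term} is a finite sum of functions of the following three kinds:
\begin{enumerate}
\item[(E1)] functions which are $O(\mu^2W|\na U_{k-1}|)$;
\item[(E2)] functions with $L^2$ norm $O(\mu^3N)$;
\item[(E3)] monomials of weight $k+1$ with indices at most $k-2$, and trees $\na U\,\B^i\Pi_k$ with $|i|\le1$.
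\end{enumerate}
By \eqref{c} and Lemma \ref{tree}, every error term has $L^2$ norm $O(\mu^2N)$.

\begin{lemma}\label{top}
There are error terms $f_0$ and $f'$ such that
\begin{equation}\label{topeq}
\begin{split}
D\sigma_k+c\dive u_k&=-(k+1)\Re(s\Phi_{-2})+f_0,\\
Du_k+c\na\sigma_k&=-k\big(s\bar u_k-\tfrac i2\omega u_k\big)+f'.
\end{split}
\end{equation}
Moreover, $s\,\overline{\PP u_k}$ is an error term, and $\|\PP u_k\|_p\la\mu N$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
Consider the monomials containing $\na U_{k-1}$ in \eqref{eqj} for $j=k$. By \eqref{Dgrad}, they are
\[
(k+1)c\sum_{i,l}\p_iu^l\,\p_lu_{k-1}^i\qquad\text{and}\qquad kc\sum_l(\na u^l)\,\p_l\sigma_{k-1}
\]
in the two equations respectively, together with terms in which the other factor is $\dive u$ or $\na\sigma$. The latter are of type (E1), by \eqref{pw1}. For the same reason we may replace $\na u$ by $\na v$ in the displayed terms. For any vector field $b$,
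\[
\sum_{i,l}\p_iv^l\p_lb^i=2\Re(s\,\p\bar b)-\tfrac12\omega\curl b,\qquad\sum_l(\na v^l)b^l=s\bar b-\tfrac i2\omega b .
\]
Equation \eqref{eqj} with $j=k-1$ gives $\curl u_{k-1}=\Pi_k+\zeta_k$ and
\begin{align*}
c\na\sigma_{k-1}&=-u_k+\Pi_k+\zeta_k,\qquad \PP u_k=\PP(\sigma_{k-1}\na c+\Pi_k+\zeta_k),\\
2c\,\p\bar u_{k-1}&=-\Phi_{-2}+\B^{-1}\big(\Pi_k+\zeta_k+2\bar u_{k-1}\bp c\big)-2\bar u_{k-1}\p c .
\end{align*}
For $2\le p<\infty$ we have $\|U_{k-1}\na c\|_p+\|\zeta_k\|_p\la\mu^2N$. After multiplication by $\na v$, these terms are of type (E2). The terms $\na v\,\B^i\Pi_k$ differ from terms of type (E3) by terms of type (E2), again by \eqref{pw1}.
\end{proof}

\begin{lemma}\label{chain}
Let $\Lambda_j=D\Phi_j+2c\,\bp\Phi_{j-1}=D\Phi_j+2c\,\p\Phi_{j+1}$. There are real constants with $|\gamma_j|+|\gamma_j'|\ls\w j$ such that
\begin{gather}
\Lambda_j=\gamma_js\Phi_{j-2}+\gamma_j'\bar s\Phi_{j+2}+R_j,\label{Lam}\\
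\|R_j\|_2\la\w j^C\mu N,\qquad\|R_j\|_W\la\w j^C\mu\cM.\notag
\end{gather}
\end{lemma}

\begin{proof}
Call $R$ a remainder if $\|R\|_2\la\mu N$ and $\|R\|_W\la\mu\cM$. Error terms are remainders. The case $j=0$ is the first equation of \eqref{topeq}.

We have $\bp u=s+O(\mu^2)$ and $\p u=O(\mu)$. So \eqref{comm} and \eqref{crw} give
\begin{equation}\label{step}
\Lambda_{j+2}=\B\Lambda_j-s\Phi_j+\bar s\Phi_{j+4}+\w j^CR
\end{equation}
with a remainder $R$.

The second equation of \eqref{topeq} reads $Du_k+2c\bp\Phi_0=-ks\Phi_{-1}+R$. Take its conjugate and repeat the computation \eqref{step} with $\bar u_k$ in place of $\Phi_{-1}$. The difference of these two functions has $L^4$ norm $O(\mu N)$, so it contributes only remainders. Averaging the equations for $u_k$ and $\B\bar u_k$ gives
\[
\Lambda_1=-\tfrac{k+1}2s\Phi_{-1}-\tfrac{k-1}2\bar s\Phi_3+R.
\]

Now insert \eqref{Lam} into \eqref{step} and commute $\B$ with $s$ and $\bar s$. We obtain $\gamma_{j+2}=\gamma_j-1$, $\gamma'_{j+2}=\gamma'_j+1$ and $R_{j+2}=\B R_j+\w j^CR$. Summing this recursion with the first bound of \eqref{crw} proves the lemma for $j\ge0$. Finally, $\Lambda_{-j}=\bar\Lambda_j$.
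\end{proof}

\subsection{The corrected quadratic forms}

For $a,b\in\mathbb Z$ put $P_{ab}=\Phi_{a+1}\Phi_b+\Phi_a\Phi_{b+1}$. The two expressions for $\Lambda_j$ give the balance law
\begin{equation}\label{law}
DP_{ab}+2c\,\bp(\Phi_a\Phi_b)+2c\,\p(\Phi_{a+1}\Phi_{b+1})
=\Lambda_{a+1}\Phi_b+\Phi_{a+1}\Lambda_b+\Lambda_a\Phi_{b+1}+\Phi_a\Lambda_{b+1}.
\end{equation}
For an array $\bff=(f_{ab})$ of complex functions of $(t,x)$, let
\[
J[\bff]=\Re\sum_{a,b}\int f_{ab}P_{ab}\,dx,\qquad|\bff|_K=\sum_{a,b}(1+|a|+|b|)^K|f_{ab}| .
\]
The \emph{order} of $\bff$ is the largest $|a|+|b|$ for which $f_{ab}\ne0$.

Insert \eqref{Lam} into \eqref{law}. The terms with $\bar s$ become terms with $s$ by the identity $\Re(f\bar s\Phi_a\Phi_b)=\Re(\bar fs\Phi_{-a}\Phi_{-b})$. This defines a real-linear map $\cT$ on arrays, with constant coefficients, such that
\begin{equation}\label{dJ}
\begin{split}
\frac d{dt}J[\bff]=\Re\sum_{a,b}\int\Big\{&2\big(\bp(cf_{ab})-s(\cT\bff)_{ab}\big)\Phi_a\Phi_b+2\p(cf_{ab})\Phi_{a+1}\Phi_{b+1}\\
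&+(Df_{ab}+f_{ab}\dive u)P_{ab}+f_{ab}R_{ab}\Big\}dx .
\end{split}
\end{equation}
Here $R_{ab}$ is the right side of \eqref{law} with each $\Lambda_j$ replaced by $R_j$. The map $\cT$ raises the order by at most $3$, and $|\cT\bff|_K\ls|\bff|_{K+1}$.

The function $s=\bp v$ has no small uniform bound. To cancel it, we solve $c\,d\bff=dv\,(\bfe+\cT\bff)$ up to a small bounded error.

\begin{lemma}\label{corr}
Let $\bfe$ be a constant array and $\bff^0$ a $C^1$ array, both of order at most $3\log^2(1/\dl)$. Assume that
\[
|\bfe|_0+|\bff^0|_0+|\na\bff^0|_0\la1,\qquad|D\bff^0|_0\la\mu,
\]
and put $\lambda=\mu+\sup|\na\bff^0|_0$. Then there is an array $\bff=\bff^0+\bfd$ such that, for each fixed $K$ and for $i=1,2$,
\[
|\bfd|_K\la\mu W,\qquad|D\bfd|_K\la\mu^2W,\qquad|c\,\p_i\bfd-\p_iv\,(\bfe+\cT\bff)|_K\la\lambda\mu W .
\]
\end{lemma}

\begin{proof}
Define recursively
\[
\bfh^n=\bfe+\cT\bff^n,\qquad\bfd^n=c^{-1}v_n\bfh^n,\qquad\bff^{n+1}=\bff^n+\bfd^n .
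\]
The order of $\bff^n$ is at most $o_n=3\log^2(1/\dl)+3n$, and $\prod_n(1+C\mu o_n2^{-n})\le2$. The map $\cT$ commutes with $\p_1$, $\p_2$ and $D$. Lemma \ref{pw} and the discrete Gronwall inequality therefore give, in turn,
\[
|\bff^n|_0\la1,\qquad|\na\bff^n|_0\la(n+1)^2\lambda,\qquad|D\bff^n|_0\la\mu .
\]
Insert these bounds into the formula for $\bfd^n$ and its derivatives, and use the weighted bounds in \eqref{pw1} and \eqref{pw2}. We get
\[
\mu|\bfd^n|_K+|D\bfd^n|_K+\frac\mu\lambda|c\,\p_i\bfd^n-\p_iv_n\bfh^n|_K\la(n+1)^{K+3}2^{-\eta n}\mu^2W .
\]
Put $\bfd=\sum_n\bfd^n$. It remains to replace $\bfh^n$ by $\bfe+\cT\bff$. The difference is $\sum_{n'\ge n}\cT\bfd^{n'}$, and $|\na v_n|\ls\mu$. So the total error is $O(\mu^2W)$.
\end{proof}

For a smooth solution the norms $\|\na v_n\|_\infty$ decay rapidly. The series above therefore converge in $C^1$ with every polynomial weight in $(a,b)$, and \eqref{dJ} applies to $\bff$.

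\subsection{The local energy estimate}

\begin{lemma}\label{mor}
We have $\int_{8L}^t\cM^2\,dt'\la(1+\mu t)N^2$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=z|z|^{-1}\min\{|z|,1/\mu\}^\eta$. For $|z|<1/\mu$,
\[
\p\varphi=\tfrac{1+\eta}2|z|^{\eta-1},\qquad|\bp\varphi|=\tfrac{1-\eta}2|z|^{\eta-1}.
\]
For $|z|>1/\mu$ we have $|\na\varphi|\la\mu$. Put $f_*=m*\varphi$ and $W_\eta=m*(|z|^{\eta-1}1_{|z|<1/\mu})$. By \eqref{m} and $\|u\|_\infty\ls\mu$, we have $|f_*|+|\na f_*|\la1$ and $|Df_*|\la\mu$.

Fix $|j|\le\log^2(1/\dl)$. Apply Lemma \ref{corr} with $\bfe=0$, taking for $\bff^0$ the array whose only nonzero entry is $f_*$, at $(a,b)=(j-1,-j-1)$. Then $|J[\bff]|\la N^2$, and \eqref{dJ} gives
\[
\frac d{dt}J[\bff]=2\Re\int\big(\p f_*|\Phi_j|^2+\bp f_*\,\Phi_{j-1}\bar\Phi_{j+1}\big)dx+O(\mu N^2).
\]
Let $I_j=\int_{8L}^t\int W_\eta|\Phi_j|^2$. Integrating in time, we obtain
\[
(1+\eta)I_j\le(1-\eta)\max\{I_{j-1},I_{j+1}\}+O\big((1+\mu t)N^2\big).
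\]
Also $I_j\ls tN^2$ for all $j$. Iterating the inequality about $\log^2(1/\dl)$ times gives $I_0+I_1\la(1+\mu t)N^2$.

By \eqref{m}, the regions $|z|<\mu^2$ and $|z|>1/\mu$ contribute at most $C\mu$ to $m*|z|^{-1}$. Hence $W\la W_\eta+\mu$. Since $\|u_k-\Phi_1\|_2\la\mu N$, the lemma follows.
\end{proof}

\subsection{Estimates of the error terms}

Call a function $h(t)$ \emph{negligible} if $|\int_{8L}^th|\la(\mu^2+\mu^3t)N^2$. By Lemma \ref{mor}, quantities which are $O(\mu^2\cM^2)$ are negligible; these include all quantities which are $O(\mu^3N^2)$. The time derivative of a quantity which is $O(\mu^2N^2)$ is also negligible.

\begin{lemma}\label{err}
If $f$ is an error term, then $\int f\,\cR U_k\,dx$ is negligible.
\end{lemma}

\begin{proof}
Type (E2) is immediate. Type (E1) follows from $\|\na U_{k-1}\|_W\la\cM$, which is a consequence of \eqref{A}. Let $f$ be of type (E3). Since $\|\sigma\|_\infty\ls\mu$, we may replace smooth functions of $\sigma$ by their values at $0$ whenever they occur.

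\emph{Step 1: trees of weight $k+1$ with indices at most $k-3$.} Move $\cR$ onto $f$, which gives another such tree $\Pi$. Then
\[
\int\Pi\,U_k=\frac d{dt}\int\Pi\,U_{k-1}-\int(D\Pi+\Pi\dive u)\,U_{k-1}.
\]
By \eqref{Dgrad} and \eqref{comm}, the bracket is a sum of trees of weight $k+2$ with indices at most $k-2$. So both terms are negligible by Lemma \ref{tree}(ii).

\emph{Step 2: reduction of the other terms.} They contain one factor $\na U_{k-2}$, for which we substitute \eqref{ell}. The term $\Pi_{k-1}$ is covered by Step 1, and $\zeta_{k-1}$ gives a term of type (E2). Also, $\cR U_k$ is a linear combination of the $\Phi_b$, up to a function with $L^2$ norm $O(\mu N)$. With $A=\cR U_{k-1}$, we are left with the integrals
\[
\int\na U_1\,A\,\Phi_b,\qquad\int\na U\,\B^i(A\na U)\,\Phi_b\quad(|i|\le1).
\]

\emph{Step 3: commuting $A$ with $\B^{\pm1}$.} It suffices to consider $\B$. A component of $\na U$ equals $\p h$ with $h=\cR U$. Let $H=[\B,A]\p h$. By \eqref{A} and \eqref{b}, $\|H\|_4\la\mu N$. By \eqref{comm}, \eqref{crw} and \eqref{pw1},
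\[
\|W^{-1/2}H\|_2\ls\|W^{-1/2}h\na A\|_2\la\mu\|\na A\|_W\la\mu\cM .
\]
Since $\|\na U\|_p\ls\mu$ for every finite $p\ge2$, the part of $\na U$ where $|\na U|>\dl^{-\eta}\mu$ has $L^4$ norm at most $C\mu^2$. Hence $\int|\na U||H||\Phi_b|\la\mu^2\cM^2+\mu^3N^2$.

\emph{Step 4: the integrals $\int YA\Phi_b$, where $Y=\na U_1$ or $Y=\na U\,\B^i\na U$.} Write $Y=\bp F$, with $F=\cR U_1$ in the first case and $F=(\pi z)^{-1}*Y$ in the second. We claim that
\begin{equation}\label{F}
|F|\la\mu^2W,\qquad\|F\|_p\ls\mu^2,\qquad\|DF\|_p\ls\mu^3\qquad(2<p<\infty).
\end{equation}
In the first case this follows from \eqref{pw1}, \eqref{b} and \eqref{comm}. In the second case $|Y|\ls\mu^2m$, and $\bp DF=DY+(\bp u)\B^{-1}Y+(\bp\bar u)Y$ is a sum of trees of weight $3$. The Hardy--Littlewood--Sobolev inequality then gives \eqref{F}.

Integrating by parts and using $2c\,\bp\Phi_b=\Lambda_{b+1}-D\Phi_{b+1}$, we find
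\begin{align*}
\int YA\Phi_b={}&\frac d{dt}\int\frac{FA}{2c}\Phi_{b+1}-\int F\,\bp A\,\Phi_b-\int\frac{FA}{2c}\Lambda_{b+1}\\
&-\int\Big(D\frac{FA}{2c}+\frac{FA}{2c}\dive u\Big)\Phi_{b+1}.
\end{align*}
By \eqref{A} and \eqref{F}, the first integral is $O(\mu^2N^2)$, and the terms containing $F\bp A$ or $F\,DA$ are $O(\mu^2\cM^2)$. In all other terms we put $A$ in $L^{\infty-}$. They are $O(\mu^3N^2)$ by \eqref{F}, \eqref{Lam} and \eqref{pw1}.
\end{proof}

\subsection{The highest order energy estimate}

\begin{lemma}\label{final}
We have $\|U_k(t)\|_2^2\le\|U_k(8L)\|_2^2+O\big((\mu+\mu^3t)N^2\big)$.
\end{lemma}

\begin{proof}
Multiply \eqref{topeq} by $U_k$ and integrate. The terms containing $\dive u$ or $\na c$ are $O(\mu^2\cM^2)$. The term $i\omega u_k$ is orthogonal to $u_k$. Also,
\[
s\bar u_k^2-s\Phi_{-1}^2=s\,\overline{\PP u_k}\,(\bar u_k+\Phi_{-1}).
\]
By Lemmas \ref{top} and \ref{err}, up to negligible terms,
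\begin{equation}\label{base}
\frac d{dt}\|U_k\|_2^2=-2\Re\int s\big((k+1)\Phi_0\Phi_{-2}+k\Phi_{-1}^2\big)dx .
\end{equation}

Apply Lemma \ref{corr} with $\bff^0=0$, so that $\lambda=\mu$. Let the nonzero entries of $\bfe$ be $e_{0,-2}=k+1$ and $e_{-1,-1}=k$. Since $\bp v=s$ and $\p v=\frac i2\omega$, we have, in every norm $|\cdot|_K$,
\[
\bp(c\bff)-s\cT\bff=s\bfe+O(\mu^2W),\qquad\p(c\bff)=\tfrac i2\omega\bfe+O(\mu^2W).
\]
The last two terms of \eqref{dJ} are $O(\mu^2\cM^2)$, by Lemmas \ref{chain} and \ref{corr}. Thus
\begin{align*}
\frac d{dt}J[\bff]={}&2\Re\int s\big((k+1)\Phi_0\Phi_{-2}+k\Phi_{-1}^2\big)dx\\
&+\Re\int i\omega\big((k+1)|\Phi_1|^2+k\Phi_0^2\big)dx+O(\mu^2\cM^2).
\end{align*}
The first term cancels \eqref{base}. The second vanishes, since its integrand is purely imaginary. Hence $\frac d{dt}(\|U_k\|_2^2+J[\bff])$ is negligible. Since $|J[\bff]|\la\mu N^2$, the lemma follows.
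\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We restore the tildes. By Lemma \ref{gain}, the assumptions \eqref{boot} hold with strict inequalities for $4L\le t\le8L$, as long as the solution exists.

Suppose that they hold up to a time $T_1\in[8L,T]$. Lemmas \ref{Lp} and \ref{pw} give
\[
\|\tilde U\|_\infty+\|\na\tilde U\|_4\ls\mu,\qquad\|\dive\tilde u\|_\infty+\|\na\tilde\sigma\|_\infty\la\mu^2 .
\]
In both theorems $T\le\dl^{-3+\alpha}$. So Lemmas \ref{gain} and \ref{final} give
\[
\|U_k(t)\|_2^2\ls\nu^{2k+2}+\dl^{-C_0\eta}\big(\dl^{1-3\eta}+\dl^{\alpha-9\eta}\big)N^2
\]
with an absolute constant $C_0$. Fix $\eta$ so that $(C_0+9)\eta\le\alpha/2$. This determines $k$, $M$ and $n_0$. For small $\ve_0$ and $\dl_0$, all the bounds in \eqref{boot} are then improved by a factor $1/2$. By continuity, they hold as long as the solution is smooth and $t\le T$.

On this time interval, the bounds above, Lemmas \ref{back} and \ref{ext}, and \eqref{vort} show that $\|U\|_\infty$ is small and that $\na\sigma$, $\dive u$ and $\curl u$ are bounded on $\R^2$. The usual energy estimate for \eqref{sys} and the inequality of Beale, Kato and Majda \cite{BKM} give
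\[
\frac d{dt}\mathcal E\ls\|\na U\|_\infty\mathcal E\ls\mathcal E\log(e+\mathcal E),
\]
where $\mathcal E$ is an energy equivalent to $\|U\|_{H^{n_0}}^2$. Hence $\|U\|_{H^{n_0}}$ stays finite. By the local existence theory \cite{Maj}, the smooth solution extends to $[0,T]$. This proves both theorems. \qed

\begin{thebibliography}{99}
\bibitem{A93} S. Alinhac, \emph{Temps de vie des solutions r\'eguli\`eres des \'equations d'Euler compressibles axisym\'etriques en dimension deux}, Invent. Math. \textbf{111} (1993), 627--670.
\bibitem{A01} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.
\bibitem{ABKP} J. \'Alvarez, R. Bagby, D. Kurtz, C. P\'erez, \emph{Weighted estimates for commutators of linear operators}, Studia Math. \textbf{104} (1993), 195--209.
\bibitem{BKM} J. T. Beale, T. Kato, A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. \textbf{94} (1984), 61--66.
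\bibitem{Ch} J.-Y. Chemin, \emph{R\'egularit\'e de la trajectoire des particules d'un fluide parfait incompressible remplissant l'espace}, J. Math. Pures Appl. \textbf{71} (1992), 407--417.
\bibitem{CRW} R. Coifman, R. Rochberg, G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.
\bibitem{DH} A. Dutrifoy, T. Hmidi, \emph{The incompressible limit of solutions of the two-dimensional compressible Euler system with degenerating initial data}, Comm. Pure Appl. Math. \textbf{57} (2004), 1159--1177.
\bibitem{Gam} P. Gamblin, \emph{Syst\`eme d'Euler incompressible et r\'egularit\'e microlocale analytique}, Ann. Inst. Fourier \textbf{44} (1994), 1449--1475.
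\bibitem{GY} M. Gao, H. Yin, \emph{Global classical solutions to 3D irrotational compressible Euler equations of Chaplygin gases with weakly decaying initial data}, arXiv:2608.13166.
\bibitem{Has} Z. Hassainia, \emph{On the 2D isentropic Euler system with unbounded initial vorticity}, arXiv:1310.4710.
\bibitem{HK} A. Hoshiga, H. Kubo, \emph{Global solvability for systems of nonlinear wave equations with multiple speeds in two space dimensions}, Differential Integral Equations \textbf{17} (2004), 593--622.
\bibitem{HY19} F. Hou, H. Yin, \emph{Global smooth axisymmetric solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity}, J. Differential Equations \textbf{267} (2019), 3114--3161.
\bibitem{HY20} F. Hou, H. Yin, \emph{Global small data smooth solutions of 2-D null-form wave equations with non-compactly supported initial data}, J. Differential Equations \textbf{268} (2020), 490--512.
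\bibitem{HY21} F. Hou, H. Yin, \emph{Long time existence of smooth solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity}, arXiv:2102.12038.
\bibitem{HITW} J. Hunter, M. Ifrim, D. Tataru, T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.
\bibitem{KSS} M. Keel, H. Smith, C. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. \textbf{87} (2002), 265--279.
\bibitem{LS} J. Luk, J. Speck, \emph{Shock formation in solutions to the 2D compressible Euler equations in the presence of non-zero vorticity}, Invent. Math. \textbf{214} (2018), 1--169.
\bibitem{Maj} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.
\bibitem{Ram} M. A. Rammaha, \emph{Formation of singularities in compressible fluids in two-space dimensions}, Proc. Amer. Math. Soc. \textbf{107} (1989), 705--714.
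\bibitem{Sid} T. C. Sideris, \emph{Delayed singularity formation in 2D compressible flow}, Amer. J. Math. \textbf{119} (1997), 371--422.
\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), 299--328.
\end{thebibliography}
\end{document}
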